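\documentclass[11pt]{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}

\title[Cohomological rigidity up to finite ambiguity]{Cohomological rigidity of toric threefolds up to finite ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that only finitely many diffeomorphism types of smooth complete toric threefolds have a given integral cohomology ring. We also prove, in every dimension, that only finitely many symplectic toric manifolds have a given cohomology ring and symplectic class.
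\end{abstract}
\maketitle

\section{Introduction}
A \emph{toric manifold} $X$ of complex dimension $n$ is a smooth complete toric variety. It is given by a fan in $\R^n$ with primitive ray generators $\lambda_1, \dots, \lambda_m$. Its integral cohomology ring $H^\ast(X)$ is generated by the classes $D_1, \dots, D_m$ of the invariant divisors, and its total Pontrjagin class is
\begin{equation}
	p(X) = \prod_{i=1}^m (1 + D_i^2).
\end{equation}
The ring does not remember these generators. Already for Hirzebruch surfaces, infinitely many fans give the same ring.

The cohomological rigidity problem \cite{Masuda-Panov2008, Masuda-Suh2008} asks whether the ring nevertheless determines the diffeomorphism type. Choi, Hwang and Jang \cite{CHJ} proved that it does for Bott manifolds, and the same is known for toric Fano manifolds with $n \leq 4$ \cite{HKM, Choi2026}. Recently Fu, Gong, Ivanov and Li \cite{FGIL} found counterexamples for all $n \geq 4$, leaving the case $n=3$ open. Their examples are pairs with the same Pontrjagin classes, and do not decide the following weaker question.

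\medskip
\noindent
{\bf Finiteness problem for toric manifolds.}
Do the toric manifolds with a given cohomology ring fall into finitely many diffeomorphism types?

\medskip
By Sullivan's work, this is a question about Pontrjagin classes (see \cite{Wiemeler}). Without the torus action the answer is no, since infinitely many manifolds are homotopy equivalent to $\CP^3$ \cite{Wall}. For Bott manifolds, finiteness was proved by Choi, Masuda and Murai \cite{CMM} before rigidity was known. Wiemeler \cite{Wiemeler} proved it when any two facets of the orbit polytope meet, provided that $p_1$ is fixed as well. In dimension three, the earlier results concern special fans, such as those with no $3$- or $4$-belts \cite{BEMPP} and those over the cube \cite{Hasui}.

Our main result solves the problem for all toric threefolds, projective or not, and of any Picard number.

\begin{theorem}[Finiteness for toric threefolds]\label{thm:finite}
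For any graded ring $R$, there are only finitely many diffeomorphism types of toric manifolds $X$ of complex dimension three with $H^\ast(X) \cong R$.
\end{theorem}

Unlike in the case of Bott manifolds, $p_1$ can take infinitely many values in~$R$ (Remark~\ref{rmk:orbit}), so it has to be bounded modulo automorphisms. We take an infinite sequence of toric structures on $R$ and differentiate the classes $D_i$ along its Zariski closure. Integrality forces many of the derivatives to vanish, and the parts of the fan where they do can be cut out. We classify what remains and treat it directly; see Theorem~\ref{thm:main} for the precise statement. The use of belts and of vanishing products in degree two goes back to \cite{FMW, BEMPP}. The proof gives no explicit bound. It also relies on the cones of a fan not overlapping, so it does not cover general quasitoric manifolds.

Kotschick asked whether the smooth manifold underlying a projective threefold determines $c_1^3$ up to finite ambiguity (see \cite{Cascini-Tasin}). Among toric threefolds, our proof shows that the ring is enough.

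\begin{corollary}\label{cor:chern}
The Chern numbers of the toric manifolds of complex dimension three with a given cohomology ring take finitely many values.
\end{corollary}

The rigidity problem has a symplectic version, in which the isomorphism is required to preserve the symplectic class \cite{McDuff, PT}. For this version we obtain finiteness in all dimensions.

\begin{theorem}\label{thm:symp}
Let $R$ be a graded ring and $w \in R^2 \otimes \R$. Up to equivariant symplectomorphism and automorphism of the torus, there are only finitely many closed symplectic toric manifolds $(M, \omega)$ with $(H^\ast(M), [\omega]) \cong (R, w)$.
\end{theorem}

McDuff \cite{McDuff}, using an idea of Borisov, proved this with $c_1$ and $c_2$ also fixed. For rational $w$ it follows from \cite{LZ}.

\section{Preliminaries}\label{sec:preliminary}
This section sets up sequences of fans with a common cohomology ring, and an operation that removes rays from them. The operation creates singularities. So, until the end of Section~\ref{sec:proof}, a \emph{fan} is any complete simplicial rational fan in $\R^3$. See \cite{CLS} for standard facts.

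\subsection{Notation}
A fan $\Sigma$ cuts the unit sphere into a geodesic triangulation $K$ with vertices $1, \dots, m$. We call vertices dependent, independent or antipodal if their primitive vectors $\lambda_i \in \Z^3$ are. An edge is \emph{regular} if its two vectors are part of a basis of $\Z^3$. For a triangle $T = ijk$, put $\mu_T := 1/|\det(\lambda_i, \lambda_j, \lambda_k)|$. A \emph{disc} is a subcomplex of $K$ homeomorphic to a closed disc. Hemispheres are closed.

Let $H = H(\Sigma)$ be the second rational cohomology of the toric variety. It is spanned by the $D_i$, subject to $\sum_i \ell(\lambda_i) D_i = 0$ for linear functions $\ell$. Let $L \subset H$ be the lattice spanned by the $D_i$. We regard a product of three classes as a number and a product of two as an element of the dual space $H^\vee$. This is the space of linear relations among the $\lambda_i$, the coefficient of $z \in H^\vee$ at $i$ being $z \cdot D_i$. We have $D_iD_j = 0$ if $i$ and $j$ are nonadjacent (which always includes $i \neq j$). For distinct $i,j,k$, the number $D_iD_jD_k$ is $\mu_T$ if $T = ijk$ is a triangle and $0$ otherwise.

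For an edge $e = ab$, put
\[
	C_e := D_aD_b \in H^\vee \quad \text{and} \quad w_e := (C_e \cdot D_i)_i \in \Q^m.
\]
Up to scale, $w_e$ is the only relation among the four vertices of the two triangles containing $e$. Finally, put
\[
	V(h) := h^3, \qquad p := \sum_i D_i^2 \in H^\vee, \qquad \kappa := \sum_i D_i^3.
\]
Write a generic $\xi \in \R^3$ as $\sum_{i \in T} \xi^T_i \lambda_i$. For a cubic form $P$ in $m$ variables, the localization formula \cite{Brion} reads
\begin{equation}\label{eq:loc}
	P(D_1, \dots, D_m) = \sum_T \mu_T \frac{P(\xi^T_1, \dots, \xi^T_m)}{\prod_{i \in T} \xi^T_i}, \qquad \xi_i^T := 0 \text{ for } i \notin T.
\end{equation}

\begin{remark}\label{rmk:disc}
The triangles of a disc $\Lambda$ are connected through its interior edges $e$. Hence these $w_e$ span the relations among the vertices of $\Lambda$. Dually, a class that vanishes on these $C_e$ is a combination of the $D_i$ with $i \notin \Lambda$.
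\end{remark}

\subsection{Families}
Consider an infinite sequence of fans $\Sigma_\nu$ with the same labelled simplicial complex $K$. A \emph{marking} identifies all $H(\Sigma_\nu)$ with a single space $H$. We omit $\nu$ from the notation, and \emph{constant} means independent of~$\nu$.

\begin{definition}\label{def:family}
A \emph{family} is such a sequence, with a marking and a set $E$ of edges, satisfying the following conditions.
\begin{enumerate}
	\item[(F1)] $L$, $V$ and the classes $C_e$ for $e \in E$ are constant.
	\item[(F2)] The numbers $\mu_T$ and $p \cdot D_i - D_i^3$, and the vectors $w_e$ for $e \in E$, are constant. Every edge outside $E$ is regular for all $\nu$.
\end{enumerate}
The family is \emph{tame} if some subsequence has a marking, possibly a different one, which satisfies (F1) and for which $p$ and $\kappa$ are constant.
\end{definition}

Condition (F2) does not involve the marking. We will show that every family is tame. For this we may pass to subsequences, and we do so without further comment. In particular, anything that takes finitely many values may be assumed constant.

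A set of vertices is \emph{rigid} if its space of linear relations is a constant subspace of $\Q^m$. By Remark~\ref{rmk:disc}, a disc is rigid if $w_e$ is constant for its interior edges. If $K$ is rigid, then the marking that matches the $D_i$ shows that the family is tame.

We call a quantity \emph{discrete} if it is rational with bounded denominator. Triple products of the $D_i$ are discrete by (F1). The coordinates of $\lambda_j$ in the basis given by a triangle are discrete by (F2).

\begin{remark}\label{rmk:lattice}
We use integrality in the following forms.
\begin{enumerate}
	\item If $D_i$ or $C_e$ spans a constant line, then it takes finitely many values. Indeed, it lies in a fixed lattice and pairs to some $\mu_T$ with an element of another fixed lattice.
	\item The $D_i$ with $i \notin T$ are a basis of a sublattice of index at most $1/\mu_T$ in $L$. So if some of them span a constant subspace, then the lattice they span takes finitely many values.
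	\item If $g_\nu \in GL(H)$ all preserve a fixed lattice, then $g_\nu L$ takes finitely many values.
\end{enumerate}
\end{remark}

\begin{definition}
A vertex $v$ is \emph{frozen} if $D_v$ and the classes $C_e$ of all edges $e$ at $v$ are constant.
\end{definition}

If $D_v$ is constant, then $D_vH \subset H^\vee$ is a constant subspace with the constant nondegenerate form
\begin{equation}\label{eq:form}
	(D_vh, D_vh') := D_vhh'.
\end{equation}
The entries of $w_{vb}$ at $v$ and $b$ are $C_{vb} \cdot D_v$ and $(C_{vb}, C_{vb})$. Hence $w_e$ is constant for every edge $e$ at a frozen vertex.

\subsection{Surgery}
A \emph{belt} is a cycle of length $3$ or $4$ in $K$ that has no chord and has vertices on both sides. Its \emph{sides} are the two discs it bounds. A belt is \emph{flat} if its vectors span a plane. It is then a great circle, and its sides are hemispheres. A \emph{cap} is a side that contains no hemisphere. A belt that is not flat bounds a cap, because two hemispheres with disjoint interiors cover the sphere. We may assume that the dependent sets of vertices, and the discs that contain a hemisphere, are the same for all $\nu$.

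\begin{lemma}\label{lem:fill}
A cap has a geodesic triangulation without interior vertices.
\end{lemma}
\begin{proof}
A cap bounded by a $3$-belt is a convex triangle. Let $\Lambda$ be a cap bounded by $aba'b'$. It has an angle less than $\pi$, say at $b$. Otherwise the other side would be convex, and $\Lambda$ would contain a hemisphere. If $b'$ lies in the convex triangle $aba'$, use the diagonal $bb'$. If not, the edges $ab'$ and $a'b'$ cannot enter this triangle, since they would have to leave it through $ba'$ and $ba$ respectively. So the triangle lies in $\Lambda$. The rest of $\Lambda$ is bounded by $aa'b'$ and contains no hemisphere, so it is a convex triangle too.
\end{proof}

Suppose that $\Sigma'$ is obtained from $\Sigma$ by retriangulating a side $\Lambda$ with fewer vertices, all of them old ones. Then $H'$ is the quotient of $H$ by the classes of the deleted vertices, and $H'^\vee \subset H^\vee$. Let $U \subset H^\vee$ be the space of relations among the vertices of $\Lambda$. The terms of \eqref{eq:loc} from triangles outside $\Lambda$ are the same for both fans. So, as functions of $\sum h_iD_i$, the differences $V - V'$ and $p - p'$ depend only on the $h_i$ with $i \in \Lambda$. That is,
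\begin{equation}\label{eq:diff}
	V - V' \in \mathrm{Sym}^3 U \quad \text{and} \quad p - p' \in U.
\end{equation}

\begin{lemma}[Surgery]\label{lem:surgery}
Let $\Lambda$ be a cap, or a side of a flat belt with at least two interior vertices. Suppose that all its interior vertices are frozen. Then there is a family with fewer vertices whose tameness implies that of the given one.
\end{lemma}
\begin{proof}
Every interior edge of $\Lambda$ has an interior endpoint. So $\Lambda$ is rigid, and every fixed relation among its vertices gives a constant element of $H^\vee$. Define $\Sigma'_\nu$ by Lemma~\ref{lem:fill} if $\Lambda$ is a cap, and by coning $\partial\Lambda$ from one interior vertex otherwise. Let $E'$ consist of the interior edges of the new triangulation of $\Lambda$, together with the edges of $E$ not interior to $\Lambda$.

The quotient $H'$ and its lattice $L'$ are constant. By rigidity, so are $\mu_T$ for the new triangles, and $w'_e$ and $C'_e$ for the new edges. By \eqref{eq:loc}, the differences \eqref{eq:diff} are fixed polynomials in the $h_i$. Hence they are constant, as are $\kappa - \kappa'$ and $p' \cdot D_i' - D_i'^3$. For an edge $e \subset \partial \Lambda$, the relation $w_e - w'_e$ involves only $e$ and the old and new vertices opposite to $e$ in $\Lambda$. Its coefficients at the latter are constant, so it is a fixed relation in $U$. For edges outside $\Lambda$ we have $w_e = w'_e$. Thus $(\Sigma'_\nu, E')$ is a family.

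Suppose that it is tame. We may arrange that its new marking agrees with the old one for the first term of the subsequence. The two markings then differ by automorphisms $g'_\nu$ of $H'^\vee$ preserving $L'^\vee$, $V'$ and each $C'_e$ with $e \in E'$. We have $H^\vee = H'^\vee + U$, and $H'^\vee \cap U$ is spanned by the classes of the new edges. So $g'_\nu$ extends to $H^\vee$ by the identity on $U$, and the extension preserves the lattice $L'^\vee + (U \cap L^\vee)$. Change the original marking by these extensions. By the previous paragraph and Remark~\ref{rmk:lattice}(3), condition (F1) still holds, and $p$ and $\kappa$ are constant.
\end{proof}

\section{Frozen vertices}\label{sec:frozen}
To apply Lemma~\ref{lem:surgery} we need frozen vertices. In this section we find them by differentiating a family.

\subsection{Derivations}
Choose a subsequence for which the Zariski closure of the points $(D_1, \dots, D_m) \in H^m$ is minimal. The closure is then irreducible, and every further subsequence is dense in it. Let $F$ be its function field over~$\Q$. We view $D_i$ as an element of $H \otimes F$. The coordinates of the $\lambda_j$ in the basis given by a triangle lie in $F$, since they can be read off from the linear relations among the $D_i$.

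Let $\delta$ denote a derivation of $F$. An element of $F$ killed by every $\delta$ is algebraic over $\Q$, so it takes finitely many values and is constant. Likewise, a subspace of $H \otimes F$ or $H^\vee \otimes F$ preserved by every $\delta$ is constant. Since $V$ is constant, $\delta$ obeys the Leibniz rule for products of classes. For nonadjacent $i$ and $j$, put
\begin{equation}
	W_{ij} := D_i \, \delta D_j = -D_j \, \delta D_i.
\end{equation}
Comparing the two expressions shows that \emph{$W_{ij}$ is a linear relation among the common neighbors of $i$ and $j$}. Its coefficient at a common neighbor $c$ is
\begin{equation}\label{eq:W}
	W_{ij}(c) = C_{ic} \cdot \delta D_j = -\delta C_{ic} \cdot D_j.
\end{equation}
When we say that $W_{ij}$ or $W_{ij}(c)$ vanishes, we mean for every $\delta$.

\begin{lemma}\label{lem:basic}
Let $v$ be a vertex lying on no $3$-belt.
\begin{enumerate}
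	\item If $W_{vj} = 0$ for all $j$ nonadjacent to $v$, then $D_v$ is constant.
	\item Let $b$ be a neighbor of $v$. If all coefficients of the forms $W_{vj}(b)$ and $W_{bj}(v)$ vanish, then $C_{vb}$ is constant.
	\item Suppose that $D_v$ is constant, the link of $v$ is a $4$-cycle $aba'b'$, and $a, v, a'$ are dependent. Then $C_{vb}$ is constant and isotropic for \eqref{eq:form}.
\end{enumerate}
\end{lemma}
\begin{proof}
By Remark~\ref{rmk:lattice}(1), it is enough to show that each class spans a constant line. Note that the link of $v$ has no chord.

(1) Every interior edge of the complement of the open star of $v$ has an endpoint nonadjacent to $v$. So $\delta D_v \in F D_v$ by Remark~\ref{rmk:disc}.

(2) A vertex $j$ outside the two triangles containing $vb$ is nonadjacent to $v$ or to $b$. So $\delta C_{vb} \cdot D_j = -C_{vb} \cdot \delta D_j = 0$, which gives $\delta C_{vb} \in F C_{vb}$.

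(3) The relation $w_{vb}$ is the one among $a, v, a'$, so its entry $(C_{vb}, C_{vb})$ at $b$ is zero. The plane $D_vH$ has only two isotropic lines.
\end{proof}

\begin{corollary}\label{cor:belt}
A vertex $v$ that lies on no belt is frozen, unless its link is a flat $3$-belt.
\end{corollary}
\begin{proof}
Let $j$ be nonadjacent to $v$. Their common neighbors are pairwise adjacent, since $v$ lies on no $4$-belt. So they are contained in an edge, or they form the link of $v$, which is then a $3$-belt. In either case they are independent, and $D_v$ is constant.

Next let $b$ and $j$ be nonadjacent neighbors of $v$. Their other common neighbors are adjacent to $v$, so lie between $b$ and $j$ on the link. Thus $W_{bj} = 0$ unless the link is a $4$-cycle $aba'j$ with $a, v, a'$ dependent. In that case $W_{bj}(v) = 0$ by Lemma~\ref{lem:basic}(3) and \eqref{eq:W}. Now apply Lemma~\ref{lem:basic}(2).
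\end{proof}

\subsection{Octahedra}
Label an octahedron by $1,2,3,1',2',3'$, with $i'$ opposite to $i$. A side is \emph{octahedral} if it is an octahedron with the face $1'2'3'$ removed. For such a side, or for $K$ itself if it is an octahedron, write $\lambda_{i'} = \sum_j m_{ij} \lambda_j$. As in \cite{Masuda-Panov2008}, we look at principal minors.

\begin{lemma}\label{lem:minor}
Suppose that $\det(\lambda_{1'}, \lambda_{2'}, \lambda_{3'})$ is bounded. Then each entry of $(m_{ij})$ that lies on a cycle of nonzero entries takes finitely many values. In particular, the six vertices may be assumed rigid, unless some $i, i'$ are antipodal or some $i,j,i',j'$ span a plane.
\end{lemma}
\begin{proof}
The principal minors are ratios of bounded integers, so may be assumed constant. Hence $m_{ii}$ and $m_{ij}m_{ji}$ are constant, and so are the sum and the product of $m_{12}m_{23}m_{31}$ and $m_{21}m_{32}m_{13}$. The entries are discrete, and the discrete factors of a nonzero constant take finitely many values. Outside the two exceptional cases the matrix is irreducible, so every nonzero entry lies on a cycle.
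\end{proof}

The exceptional cases do not occur for an octahedral cap or hemisphere. Indeed, an interior vertex is not on the great circle through a boundary edge.

\begin{lemma}\label{lem:octa}
After a change of marking, the interior vertices of an octahedral cap $\Lambda$ are frozen.
\end{lemma}
\begin{proof}
Let $A$ be the span of $D_1, D_2, D_3$. For $k \in \{1,2,3\}$ and $j \notin \Lambda$ we have $W_{jk} = 0$, because $1',2',3'$ are independent. Remark~\ref{rmk:disc}, applied to the other side, gives $\delta D_k \in A$. So $A$ is constant, and so is $B := \{h \in H \mid hA = 0\}$.

In the notation of \eqref{eq:diff}, $B$ is the annihilator of $U$. Hence $H = A \oplus B$, and $V|_B$ is the cubic form of the fan in which $\Lambda$ is a single triangle. The $B$-components of $D_{1'}, D_{2'}, D_{3'}$ lie in a fixed lattice and have product $1/|\det(\lambda_{1'}, \lambda_{2'}, \lambda_{3'})|$. So this determinant is bounded, and $\Lambda$ is rigid by Lemma~\ref{lem:minor}. By \eqref{eq:loc}, the triple products of $D_1, D_2, D_3$ are constant.

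Keep the marking on $B$, and change it on $A$ so that $D_1, D_2, D_3$ become constant. Then $V$ stays constant, and so does $L$ by Remark~\ref{rmk:lattice}(2) and (3). If $e \in E$ or $e$ is interior to $\Lambda$, then $C_e|_B$ and $w_e$ are constant. Hence $C_e$ is constant in the new marking.
\end{proof}

\subsection{Chains}
A \emph{chain} with \emph{poles} $a, a'$ is a disc triangulated as the join of $\{a, a'\}$ with a path $c_1 \cdots c_k$, where $k \geq 3$. Its interior vertices $c_2, \dots, c_{k-1}$ have degree four. It is \emph{full} if $k \geq 4$, the poles are nonadjacent, and they have no further common neighbors. We call $c_s$ \emph{straight} if $a, c_s, a'$ are dependent. If $K$ is the join of $\{a, a'\}$ with a cycle $c_1 \cdots c_k$, $k \geq 4$, we call it a \emph{suspension} and count every $c_s$ as interior.

When the poles are antipodal, let $f \in H^\vee$ be the relation $\lambda_a + \lambda_{a'} = 0$. Each $C_{c_sc_{s+1}}$ is $f$ times one of the constants $\mu_T$. For interior $c_s$, multiplying the linear relations among the $D_i$ by $D_{c_s}$ gives
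\begin{equation}\label{eq:fiber}
	D_{c_s}D_{c_t} \in \Q f \ \text{ for all } t, \quad \text{and} \quad D_{c_s}(D_a - D_{a'}) \in \Q f.
\end{equation}

We will consider full chains that satisfy the condition
\begin{equation}\label{eq:ends}
	\text{$c_1, c_k$ are nonadjacent, or $k \geq 5$ and neither of them is straight.}
\end{equation}
In such a chain, and in a suspension with $k \geq 5$, every interior $c_s$ has the following property, since one of $c_{s \pm 1}$ is also interior:
\begin{equation}\label{eq:nbr}
	\text{the only common neighbors of $c_{s-1}$ and $c_{s+1}$ are $a, c_s, a'$.}
\end{equation}

\begin{lemma}\label{lem:chain1}
Consider a full chain satisfying \eqref{eq:ends}, or a suspension with $k \geq 5$, whose poles are not antipodal. For each interior $c_s$, the classes $D_{c_s}$ and $C_{c_sc_{s \pm 1}}$ are constant. If $c_s$ is not straight, it is frozen.
\end{lemma}
\begin{proof}
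Put $v = c_s$ and suppose that $W_{vj} \neq 0$. By \eqref{eq:nbr}, its support is $\{a, b, a'\}$ for a straight vertex $b = c_{s \pm 1}$. Then $j$ is one of the $c_t$, so $b$ has two neighbors among the $c_t$. By \eqref{eq:ends}, $b$ is interior. Two consecutive $c_t$ cannot both be straight, so the same reasoning applied to $b$ shows that every $W_{bj'}$ vanishes. Then $D_b$ and $C_{vb}$ are constant by Lemma~\ref{lem:basic}(1) and (3). Now \eqref{eq:W} gives $W_{vj}(b) = 0$, a contradiction. Hence $D_v$ is constant for every interior $v$.

It follows that $W_{c_{s-1}c_{s+1}} = 0$, so $C_{vc_{s \pm 1}}$ are constant by Lemma~\ref{lem:basic}(2). If $v$ is not straight, these two classes are an orthogonal basis of $D_vH$. Their products \eqref{eq:form} with $C_{va}$ and $C_{va'}$ are constants $\mu_T$, so $v$ is frozen.
\end{proof}

\begin{lemma}\label{lem:chain2}
If a full chain $\Lambda$ satisfies \eqref{eq:ends} and contains no hemisphere, then its interior vertices are frozen.
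\end{lemma}
\begin{proof}
We distinguish two cases.

\medskip
\noindent\textsf{\textbf{Case 1}: the poles are not antipodal.}

Two straight vertices would form, with the poles, a great circle bounding a hemisphere in $\Lambda$. So by Lemma~\ref{lem:chain1} we may assume that exactly one vertex $v = c_s$ is straight, and that it is interior. By Lemma~\ref{lem:basic}(2), it remains to prove $W_{aa'}(v) = 0$. The other interior vertices are frozen, so $W_{aa'}$ is supported on $c_1, v, c_k$. We may therefore assume that these are dependent.

The two discs into which $ava'$ cuts $\Lambda$ are rigid, by Lemma~\ref{lem:chain1}. Take $\lambda_a, \lambda_v, \lambda_{c_{s-1}}$ as a basis. Then $\lambda_{c_1}$ is constant and lies outside the plane of $\lambda_a, \lambda_v$. Also, $\lambda_{c_k}$ is a constant combination of $\lambda_a, \lambda_v, \lambda_{c_{s+1}}$ with nonzero last coefficient. The relation $w_{va}$ reads
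\[
	\mu \lambda_{c_{s-1}} + \mu' \lambda_{c_{s+1}} + (D_vD_a^2) \lambda_a + (D_v^2D_a) \lambda_v = 0
\]
with positive constants $\mu, \mu'$. Hence $\det(\lambda_{c_1}, \lambda_v, \lambda_{c_k})$ is a fixed affine function of $D_vD_a^2$ with nonzero slope. The determinant vanishes, so $D_vD_a^2 = (C_{va}, C_{va})$ is constant. Moreover, $C_{va}$ has product $\mu$ with the constant isotropic vector $C_{vc_{s-1}}$. These two numbers determine a vector in the plane $D_vH$. So $C_{va}$ is constant, and $W_{aa'}(v) = 0$ by \eqref{eq:W}.

\medskip
\noindent\textsf{\textbf{Case 2}: the poles are antipodal.}

All $c_s$ are straight, so $\partial \Lambda$ is a belt by \eqref{eq:ends}. The disc $\Lambda$ is the region between two meridians at an angle less than $\pi$. Below, $s$ and $t$ run over $2, \dots, k-1$. Let $A$ be the span of the $D_{c_s}$. For $j \notin \Lambda$, fullness and \eqref{eq:nbr} give $W_{jc_s} = 0$. So $A$ is constant by Remark~\ref{rmk:disc}. By \eqref{eq:fiber} and Remark~\ref{rmk:lattice}(1), $f$ is constant, and so is the form $Q$ on $A$ defined by $yy' = -Q(y,y')f$.

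Its Gram matrix $G = (-D_aD_{c_s}D_{c_t})$ is tridiagonal, with constant negative entries next to the diagonal. Choose a linear function $\ell$ that vanishes on $\lambda_a$ and is positive on $\lambda_{c_1}, \dots, \lambda_{c_k}$. Applying $\ell$ to the relations $w_{ac_s}$ shows that $G$ sends the positive vector $(\ell(\lambda_{c_t}))_t$ to a nonzero nonnegative vector. So $G$ is positive definite. Its determinant is constant by Remark~\ref{rmk:lattice}(2). Its diagonal entries are positive and discrete, so we may assume that they are nondecreasing in $\nu$. The determinant of a positive definite matrix increases strictly with each diagonal entry. Hence $G$ is constant. The $D_{c_s}$ are then lattice vectors of fixed length, so they are constant too.

It remains to prove $W_{a'a}(c_s) = 0$. Let $u$ be the linear function with $u(\lambda_a) = 1$ and $u(\lambda_{c_1}) = u(\lambda_{c_k}) = 0$. Put $\mathbf{u} := (u(\lambda_{c_s}))_s$ and $\alpha := (D_{c_s}D_a^2)_s$. Applying $u$ to the relations $w_{ac_s}$ gives $\alpha = G\mathbf{u}$. Since $f \cdot \delta D_a = 0$, we obtain from \eqref{eq:fiber}
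\begin{equation}\label{eq:alpha}
	\delta \alpha_s = 2 D_{c_s} D_a \, \delta D_a = 2 D_{c_s} D_{a'} \, \delta D_a = 2 W_{a'a}(c_s).
\end{equation}
Applying $u$ to the relation $W_{a'a}$ now gives $\mathbf{u}^\top \delta \alpha = 0$. So $\alpha^\top G^{-1} \alpha$ is constant. As $\alpha$ is discrete and $G$ is definite, $\alpha$ is constant, and \eqref{eq:alpha} finishes the proof.
\end{proof}

\section{Proof}\label{sec:proof}
Suppose that some family is not tame, and fix one with the fewest vertices. Lemmas~\ref{lem:surgery} and \ref{lem:octa} give the following property.
\begin{enumerate}
	\item[(M1)] Every cap has an interior vertex that is not frozen. So does every side of a flat belt with at least two interior vertices. No cap is octahedral.
\end{enumerate}
It has two consequences.
\begin{enumerate}
	\item[(M2)] Every full chain satisfying \eqref{eq:ends} contains a hemisphere.
	\item[(M3)] If a cap is a chain and $v$ is one of its interior vertices, then two opposite vertices of the link of $v$ have at least four common neighbors.
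\end{enumerate}
If (M2) failed, the star of an interior vertex would be a cap contradicting (M1), by Lemma~\ref{lem:chain2}. In (M3), the star of $v$ is a cap, so $v$ lies on a belt by Corollary~\ref{cor:belt}. The link has no chord, so this is a $4$-belt, and it supplies the fourth common neighbor.

If nonadjacent vertices $a, a'$ have $k \geq 4$ common neighbors $c$, the paths $aca'$ cut the sphere into $k$ discs, which we call \emph{lunes}. A lune is \emph{thin} if it consists of two triangles.

\begin{lemma}\label{lem:lune}
Suppose that a lune $\Lambda$ contains no hemisphere, and that every side contained in $\Lambda$ is a chain. Then $\Lambda$ is thin.
\end{lemma}
\begin{proof}
Let $\partial \Lambda = aca'c'$. If $c$ and $c'$ are adjacent, the edge $cc'$ lies in $\Lambda$. It cuts $\Lambda$ into two triangles, because a side of a $3$-belt is not a chain. Otherwise $\Lambda$ is a side, hence a chain. No interior vertex is adjacent to both $a$ and $a'$, so the poles are $c, c'$ and there are at least two interior vertices. Since $k \geq 4$, the poles have no common neighbor outside $\Lambda$. So $\Lambda$ is full, contrary to~(M2).
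\end{proof}

The next lemma leaves very few possibilities for $K$.

\begin{lemma}\label{lem:key}
Every cap, and every side of a flat $4$-belt, is a chain. A side of a flat $3$-belt is octahedral or has just one interior vertex.
\end{lemma}
\begin{proof}
Let $\Theta$ be a cap or a side of a flat belt. We use induction on its number of triangles. A side properly contained in $\Theta$ is a cap, hence a chain. In particular, $\Theta$ contains no $3$-belt other than possibly $\partial\Theta$.

Suppose that $\Theta$ has one interior vertex. Then the statement holds unless $\partial\Theta$ is a $3$-belt that is not flat. That case is excluded by Corollary~\ref{cor:belt} and (M1).

Now suppose that there are at least two. By (M1) and Corollary~\ref{cor:belt}, some interior vertex lies on a belt $\beta$. If $\beta \subset \Theta$, then it bounds a side properly contained in $\Theta$. Otherwise $\beta$ passes through two opposite vertices of $\partial\Theta$ and cuts $\Theta$ into two discs bounded by $4$-cycles. One of these has an interior vertex, and it is a side because a chord would create a $3$-belt. So in both cases $\Theta$ contains a cap that is a chain.

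By (M3), some interior vertex of $\Theta$ has nonadjacent neighbors $a, a'$ with $k \geq 4$ common neighbors. By Lemma~\ref{lem:lune}, their lunes contained in $\Theta$ are thin. If $a$ and $a'$ both lie on $\partial\Theta$, then $\Theta$ is a union of lunes, hence a chain.

Otherwise let $a'$ be interior to $\Theta$. All the paths $aca'$ then lie in $\Theta$, and so do all lunes but one. These lunes form a full chain, with path $c_1 \cdots c_k$, which is properly contained in $\Theta$. By (M2) it violates \eqref{eq:ends}, so $c_1$ and $c_k$ are adjacent. The cycle $a'c_1c_k$ is not $\partial\Theta$, so it bounds a triangle of $K$. The cycle $ac_1c_k$ separates $a'$ from the vertices outside $\Theta$, so it is a belt and equals $\partial\Theta$. Since $a'$ is interior to the convex triangle or hemisphere $\Theta$, neither $c_1$ nor $c_k$ is straight. Therefore $k = 4$, and $\Theta$ is octahedral. By (M1), it is not a cap.
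\end{proof}

\begin{theorem}\label{thm:main}
Every family is tame.
\end{theorem}
\begin{proof}
We show that the family fixed above is tame after all. If $K$ has no belt, then every vertex is frozen by Corollary~\ref{cor:belt}, and we are done. Otherwise we claim that one of the following holds.
\begin{enumerate}
	\item[(a)] $K$ has a flat $3$-belt.
	\item[(b)] $K$ is a suspension.
	\item[(c)] $K$ has a flat belt $aba'b'$ whose sides are full chains, one with antipodal poles $a, a'$ and the other with antipodal poles $b, b'$.
\end{enumerate}

Assume that (a) fails. Then $K$ has no $3$-belt, by Lemma~\ref{lem:key}. If there is a flat $4$-belt, its sides are chains. If they can be given the same poles, (b) holds. If not, each has at least two interior vertices, and both are full. Were the poles of one of them not antipodal, none of its interior vertices would be straight, and Lemma~\ref{lem:chain1} would contradict (M1). So (c) holds.

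If there is no flat belt, then there is a cap, and (M3) gives nonadjacent $a, a'$ with at least four common neighbors. By Lemmas~\ref{lem:lune} and \ref{lem:key}, a lune that is not thin contains a hemisphere, so there is at most one such lune. If there were one, its boundary would be a belt that is not flat. Its other side would be both a cap and a full chain, contrary to (M2). So (b) holds, and the claim is proved.

\medskip
\noindent\textsf{\textbf{Case 1}: $K$ has a flat $3$-belt $abc$.}

Both sides are rigid. This follows from Lemma~\ref{lem:minor} for an octahedral side, and from the constancy of the $\mu_T$ for a side with one interior vertex. If an edge of the belt is in $E$, then $K$ is rigid and we are done. Otherwise the three edges are regular, so $\lambda_a + \lambda_b + \lambda_c = 0$.

Let $k$ run over the vertices off the belt, and let $n_k$ be the signed lattice distance of $\lambda_k$ from the plane of the belt. The $n_k$ are constant. The space $H$ is spanned by the $D_k$ and $\eta := (D_a + D_b + D_c)/3$, with the single relation $\sum n_kD_k = 0$. Take the new marking that matches these generators. The class
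\[
	x := \sum_{n_k > 0} n_kD_k = -\sum_{n_k < 0} n_kD_k
\]
satisfies $xD_k = 0$ for all $k$, and $x^2 = 0$.

For $i \in \{a,b,c\}$, let $\ell_i$ be the linear function equal to $2/3$ on $\lambda_i$, to $-1/3$ on the other two vectors of the belt, and to $0$ on the vertex opposite to $ab$ on the negative side. Then $D_i - \eta = -\sum_k \ell_i(\lambda_k) D_k$. By rigidity, the values $\ell_i(\lambda_k)$ are constant on the negative side, and vary only by a multiple of $(n_k)$ on the positive side. Since $\ell_a + \ell_b + \ell_c = 0$, we get
\[
	D_i = \eta + A_i + t_ix, \qquad t_a + t_b + t_c = 0,
\]
where $A_i$ is a fixed combination of the $D_k$ and $t_i$ is discrete.

Triple products of generators with a factor $D_k$ are constant by \eqref{eq:loc}. In the expansion of $D_aD_bD_c = 0$ the terms with $t_i$ cancel, so $\eta^3$ is constant too. Hence $V$ is constant. The lattice $L$ depends only on the $t_i$ modulo $\Z$. Every $e \in E$ has an endpoint off the belt, so $C_e$ does not involve the $t_i$. Thus (F1) holds. The terms with $t_i$ also cancel in $p$ and $\kappa$, so the family is tame.

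\medskip
\noindent\textsf{\textbf{Case 2}: $K$ is a suspension with antipodal poles, or \textup{(c)} holds.}

Let $f$ be the relation $\lambda_a + \lambda_{a'} = 0$ and $Z := D_a + D_{a'}$. In (c), define $f'$ and $Z'$ likewise from $b, b'$. For a suspension, omit $f'$ and $Z'$ in what follows. The common kernel $Y$ of $f$ and $f'$ is spanned by the classes of the interior vertices. Since $Z^2 = (D_a - D_{a'})^2 = D_a^2 + D_{a'}^2$, it follows from \eqref{eq:fiber} that
\begin{equation}\label{eq:Y}
	y^3 = 0, \qquad Z^2y = 0, \qquad p \cdot y = 0 \qquad \text{for } y \in Y.
\end{equation}

The classes $f$ and $f'$ are constant. For a suspension, $f$ is a linear factor of $V$ by \eqref{eq:Y}, and Remark~\ref{rmk:lattice}(1) applies. In (c), every $W_{c_2j}$ and $W_{c_3j}$ is a multiple of $f$ by \eqref{eq:nbr}. So $C_{c_2c_3}$, and with it $f$, is constant by Lemma~\ref{lem:basic}(2). The same holds for $f'$.

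Let $Z_1$ be the value of $Z$ for the first term of the sequence. Since $f \cdot Z = 2$ and $f' \cdot Z = 0$, we have $y := Z - Z_1 \in Y$. By \eqref{eq:Y},
\[
	0 = Z^2y = 2Z_1y^2 \quad \text{and hence} \quad Z^3 = Z_1^3 + 3Z_1y^2 = Z_1^3.
\]
As $Z^3 = D_a^3 + D_{a'}^3$, condition (F2) shows that $p \cdot Z$ is constant. The same holds for $Z'$. By \eqref{eq:Y}, we have $2p = (p \cdot Z)f + (p \cdot Z')f'$ and $\kappa = Z^3 + Z'^3$. Both are constant.

\medskip
\noindent\textsf{\textbf{Case 3}: $K$ is a suspension with $k \geq 5$ and non-antipodal poles.}

The classes $D_{c_s}$ span $H$, and they are constant by Lemma~\ref{lem:chain1}. So $p$ is constant by (F2). For $Z := D_a + D_{a'}$, it follows that $Z^2 = p - \sum D_{c_s}^2$ is constant, so $Z \, \delta Z = 0$. The relation $D_{c_s} \delta Z$ vanishes at $c_{s \pm 1}$, because the $\mu_T$ are constant. It has opposite coefficients at $a$ and $a'$, and $\lambda_a - \lambda_{a'}$ is not a multiple of $\lambda_{c_s}$. So it is zero for all $s$. Hence $Z$ is constant, and so is $\kappa = Z^3 + \sum D_{c_s}^3$.

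\medskip
\noindent\textsf{\textbf{Case 4}: $K$ is an octahedron with no antipodal pair.}

By Lemma~\ref{lem:minor}, either $K$ is rigid or we may assume that the belt $121'2'$ is flat. In the latter case $m_{13} = m_{23} = 0$ and $m_{12}m_{21} \neq 0$, so both sides are rigid by the same lemma. A smooth complete plane fan with four rays has an antipodal pair. So some edge of the belt is not regular, and it lies in $E$. Again $K$ is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} and Corollary~\ref{cor:chern}]
Take any infinite sequence of toric threefolds with cohomology ring $R$. Their fans have $m = b_2 + 3$ rays, so we may assume that they have the same $K$. The isomorphisms with $R$ give a marking for which $L$ is constant, and we may assume that $V$ is constant as well. All edges are regular and all $\mu_T$ equal $1$. The number $p \cdot D_i - D_i^3$ is the sum of the self-intersections of the invariant curves on the $i$th divisor, which is $12 - 3\deg i$. So we have a family with $E = \emptyset$.

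By Theorem~\ref{thm:main}, a subsequence has a marking for which $H^2(X) = L$, the cubic form, $p_1(X) = p$ and $\kappa$ are constant. We may assume the same of $w_2(X) \in L/2L$. By the theorem of Wall and Jupp \cite{Wall, Jupp}, closed simply connected oriented smooth $6$-manifolds with torsion-free homology are classified by $b_3$, $H^2$, the cubic form, $w_2$ and $p_1$. So the members of the subsequence are diffeomorphic. They also have the same Chern numbers, namely
\[
	c_1^3 = \kappa + 84 - 6m, \qquad c_1c_2 = 24, \qquad c_3 = 2m-4.
\]
Since the sequence was arbitrary, both statements follow.
\end{proof}

\begin{remark}\label{rmk:orbit}
The change of marking in Definition~\ref{def:family} cannot be avoided. The vectors
\begin{align*}
	\lambda_1 &= (1,0,0), & \lambda_2 &= (1,4,1), & \lambda_3 &= (0,1,1),\\
	\lambda_{1'} &= (-1,0,2), & \lambda_{2'} &= (-1,-4,1), & \lambda_{3'} &= (0,2,-1)
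\end{align*}
span an octahedral fan whose edges are all regular. Put $t = D_1 - D_{1'}$, $x = D_1 + D_{1'}$ and $y = (D_3 - 2D_{3'})/4$. The rational cohomology ring is defined by $x^2 = y^2 = (x+3y)^2 = t^2$, and $p = 12t^2 + 6ty$. The automorphism $(t,x,y) \mapsto (t, y, -x-3y)$ moves $p$ in an infinite orbit. Resolve the singular points torically, and extend the automorphism by the identity on the exceptional classes. The extension preserves a lattice, so some power of it is an automorphism of the integral cohomology ring of the resolution. The orbit of $p_1$ under this power is infinite.
\end{remark}

\section{The symplectic case}\label{sec:symp}
Following Borisov and McDuff \cite{McDuff}, we bound the classes $D_i$ by means of the Hodge index theorem. They use $c_1$ and $c_2$ to control the sums $\sum D_i$ and $\sum D_i^2$. We use the geometry of numbers and a Gram determinant instead. See \cite{Gruber} for the facts about convex bodies.

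\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Let $(M, \omega)$ be as in the statement, of dimension $2n$. The case $n \leq 1$ is clear, so let $n \geq 2$. Identify $(H^\ast(M), [\omega])$ with $(R, w)$. The orientation is determined by $w^n > 0$. All bounds below depend only on $(R, w)$.

Let $\Delta \subset \R^n$ be the moment polytope. For distinct indices, $D_{i_1} \cdots D_{i_r} w^{n-r}$ is $(n-r)!$ times the lattice volume of the corresponding face of $\Delta$. Since $w$ is a K\"ahler class, the Hodge index theorem shows that
\[
	\langle x, y \rangle := \frac{2 (xw^{n-1})(yw^{n-1})}{w^n} - xyw^{n-2}
\]
is a positive definite form on $R^2 \otimes \R$.

We first bound $\Delta$. For $0 \neq u \in \Z^n$, consider the integral class
\[
	x_u := \sum_i \max(u \cdot \lambda_i, 0) D_i = \sum_i \max(-u \cdot \lambda_i, 0) D_i.
\]
The two sums involve disjoint sets of facets, so $x_u^2w^{n-2} \geq 0$. If $\Delta_u$ is the orthogonal projection of $\Delta$ along $u$, then
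\[
	x_uw^{n-1} = (n-1)! \, |u| \operatorname{vol}(\Delta_u) > 0.
\]
Thus $x_u$ is a nonzero lattice vector with $\langle x_u, x_u \rangle \leq 2(x_uw^{n-1})^2/w^n$. Hence $|u| \operatorname{vol}(\Delta_u)$ has a positive lower bound. If $tu \in \Delta - \Delta$, then Steiner symmetrization gives $\operatorname{vol}(\Delta) \geq t|u| \operatorname{vol}(\Delta_u)/n$. Since $\operatorname{vol}(\Delta) = w^n/n!$, this bounds $t$. In other words, the first successive minimum of $\Delta - \Delta$ has a positive lower bound.

The volume of $\Delta - \Delta$ lies between $\operatorname{vol}(\Delta)$ and $\binom{2n}{n}\operatorname{vol}(\Delta)$, by the Rogers--Shephard inequality. By Minkowski's second theorem, all its successive minima are bounded above. So, after a change of basis of $\Z^n$, it contains a ball of fixed radius. As its volume is bounded, so is its diameter. Therefore all faces of $\Delta$ have bounded Euclidean volume, and hence bounded lattice volume. We conclude that
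\begin{equation}\label{eq:offdiag}
	\langle D_i, D_j \rangle \text{ is bounded for } i \neq j.
\end{equation}

Suppose that the $D_i$ are not bounded. The number of facets is $n + \operatorname{rank} R^2$. So there is a sequence of such manifolds, with combinatorially equivalent polytopes, in which each $D_j$ is constant or tends to infinity, and some $D_i$ tends to infinity. Choose a vertex off the $i$th facet. The classes of the facets missing this vertex form a basis of $R^2$, so their Gram determinant is constant. On the other hand, this determinant is a multilinear polynomial in the unbounded diagonal entries. Its coefficients are bounded by \eqref{eq:offdiag}. Its top coefficient is the Gram determinant of the constant classes in the basis, which is a positive constant. So it tends to infinity, a contradiction.

Thus there are finitely many possibilities for the $D_i$. Their linear relations determine the $\lambda_i$ up to $GL_n(\Z)$, so there are finitely many fans. The fan, the $D_i$ and $w$ determine $\Delta$ up to translation, and Delzant's theorem \cite{Delzant} completes the proof.
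\end{proof}

\end{document}
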